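\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Renormalon Normalization Constants with\\
Faster than Geometric Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A recursive scheme is given for the normalization constants of all
ultraviolet and infrared renormalons. Its input is $N$ orders of the weak
coupling expansions of an amplitude and of the series that describe its
singularities. Under stated analyticity assumptions, if the singularities are
followed to a total distance $R$ in the Borel plane, the constants of a
renormalon at $u$ converge geometrically with ratio $|u|/(R+\sqrt{R^2-u^2})$,
however many operators contribute. This is smaller than the hyperasymptotic
ratio $|u|/R$, and we prove that no scheme with the same input does better.
For the first ultraviolet renormalon of the Adler function the lowest stage
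of the scheme has ratio $2-\sqrt3$. When $R$ is unrestricted, every
normalization constant is given by a series that converges faster than any
geometric series.
\end{abstract}

\vspace{.5in}
\noindent
{\it PACS numbers: 11.15.Bt, 11.10.Jj, 12.38.Cy}\\
{\it Keywords: renormalon, large order behavior, Stokes constant}
\newpage

The first ultraviolet (UV) renormalon makes the coefficients of an amplitude
$A(\alpha)=\sum_n a_n\alpha^{n+1}$ grow as
\begin{equation}
a_n=\sum_{i=1}^{M}\frac{K_i}{\Gamma(\nu_i)}\,n!\,n^{\nu_i-1}\beta_0^{\,n}
\,[1+O(1/n)],
\label{large}
\end{equation}
where $\beta_0$ is the one-loop coefficient of the $\beta$-function. The
exponents $\nu_i$ and the corrections in $1/n$ follow from the
renormalization group (RG) for operators of dimension six \cite{parisi,bbk}.
The operator product expansion plays the same role for infrared (IR)
renormalons \cite{mueller}. Neither fixes the normalization constants $K_i$,
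which receive contributions from arbitrarily many renormalon chains
\cite{chains}.

Lee showed that these constants are nevertheless limits of quantities
calculable at finite order, first for the leading IR renormalon \cite{lee97}
and then for the leading UV renormalon \cite{lee99}. The error of his formulas
at order $N$ is in general a power of $N$. Later determinations in QCD use a
related sum rule \cite{hoang}, or compare the known coefficients with their
asymptotic form (see, e.g., \cite{ayala}).

Faster methods are known in the theory of resurgent functions \cite{ecalle},
where the $K_i$ are called Stokes constants. Costin and Dunne \cite{cd}
transform a singularity with one exponent into a regular point, after which
conformal mapping converges geometrically. The closest work to ours is that of
Olde Daalhuis and Olver \cite{odo} and of Olde Daalhuis \cite{od}, who compute
Stokes constants of differential equations by a hyperasymptotic re-expansion
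\cite{bh} of the late coefficients. They use the series attached to each Borel
singularity, then the series attached to the singularities of those series,
and so on. For a singularity at $u$ the error estimate is $(|u|/R)^N$, up to
powers of $N$, where $R$ is the length of the shortest chain of singularities
left out.

In this letter we take over their idea of iterating through the attached
series and determine the best accuracy that this information allows. It is
\begin{equation}
\left(\frac{|u|}{R+\sqrt{R^2-u^2}}\right)^{N+o(N)} .
\label{rate}
\end{equation}
We construct a scheme that attains (\ref{rate}) and prove that no scheme,
linear or not, improves on it. The construction applies the conformal mapping
of the doubly cut Borel plane \cite{cf} at every step of the iteration. It
allows any finite number of exponents at each singularity, including complex
exponents and logarithms, and it reaches the higher renormalons that lie on
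the cut of the first. By letting the data select $R$ we then obtain, for each
normalization constant, a single series that converges faster than
geometrically.

We begin by recalling the scheme of \cite{lee99}. In the variable
$u=\beta_0b$ the Borel transform is
\begin{equation}
F(u)=\sum_{n=0}^{\infty}\frac{a_n}{n!\,\beta_0^{\,n}}\,u^n .
\end{equation}
For the Adler function the UV renormalons are at $u=1,2,\dots$ and the IR
renormalons at $u=-2,-3,\dots$. Near $u=1$,
\begin{equation}
F(u)=\sum_{i=1}^{M}K_i(1-u)^{-\nu_i}H_i(u-1)+\mbox{analytic},
\qquad H_i(x)=1+\sum_{l\ge1}C_{il}(-x)^l,
\label{local}
\end{equation}
and the $C_{il}$ are calculable order by order. With
$\nu_1>\nu_2>\dots>0$, one finds $K_1$ by summing the Taylor series of
$(1-u)^{\nu_1}F(u)$ at $u=1$. The other $K_i$ follow from linear relations
involving the first few $C_{il}$. Since the series is summed at a branch
point, its error contains a term of order $N^{\nu_2-\nu_1}$.

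Now $x^{-\nu_i}H_i(x)$ is itself, up to a constant, the Borel transform of a
weak coupling series, namely an operator insertion times its RG coefficient.
It has renormalons of its own, and the same reasoning applies to them. We
formulate this as a recursive assumption.

Let $F$ be analytic for ${\rm Im}\,u\neq0$. We say that $F$ has {\it range}
$R$ if it comes with a finite, possibly empty, list of singular terms
$K_j\,e_j(u)H_j(u-u_j)$ having the following three properties.

(i) The positions $u_j$ are real, with $0<|u_j|<R$, and need not be distinct.
Each $H_j$ has range $R_j=R-|u_j|$, and the tree of functions generated in
this way is finite. The factors $e_j$ are
\begin{equation}
e_j(u)=p_j(u)\,(1-u/u_j)^{-\nu_j}\ln^{k_j}(1-u/u_j),
\label{ej}
\end{equation}
with principal branches, complex $\nu_j$, integers $k_j\ge0$, and $p_j$
analytic for ${\rm Re}\,(u/u_j)>0$. We write $\Delta e_j$ for the jump
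$e_j(u+i0)-e_j(u-i0)$ across the cut $u/u_j>1$, continued into the upper
half-plane.

(ii) For every real $x$ with $|x|<R$, the function
\begin{equation}
F(u)-\sum_{u_j=x}K_j\,e_j(u)H_j(u-u_j)
-\chi(u)\sum_{j}{}'\,K_j\,\Delta e_j(u)H_j(u-u_j)
\label{hyp}
\end{equation}
extends analytically to a neighborhood of $x$. Here $\chi=1$ above the real
axis and $\chi=0$ below it, and the primed sum runs over the $u_j$ strictly
between $0$ and $x$. In particular $F$ is analytic at the origin.

(iii) No nontrivial linear combination of the terms $e_j(u)H_j(u-u_j)$ having
a common position is analytic at that position.

At the first renormalon, (ii) is just (\ref{local}). Farther out it says that
the $K_j$ are the normalizations seen from the lower edge of the cut, and that
the discontinuity is the sum of the contributions of the renormalons already
passed. This is the Borel plane form of the Parisi ansatz and of the operator
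product expansion. The factor $p_j$ accommodates the known power by which an
$H$ differs from a Borel transform. Property (iii) is needed for the $K_j$ to
be well defined. No growth condition is imposed, and nothing is assumed about
the singularities on the real rays $|u|\ge R$.

The input of our scheme consists of the positions $u_j$ and factors $e_j$
throughout the tree, and at most $N$ Taylor coefficients of each function in
it. None of the normalization constants, of $F$ or of any $H$, is taken as
known.

The plane cut along the real rays $|u|\ge R$, which we call $\Omega_R$, is
mapped onto the unit disk by
\begin{equation}
w=w_R(u)=\frac{u}{R+\sqrt{R^2-u^2}},\qquad u=\frac{2Rw}{1+w^2}.
\label{map}
\end{equation}
Put $z_j=w_R(u_j)$ and expand $F=\sum_nf_nw^n$ at the origin. The $f_n$ with
$n<N$ are fixed by the first $N$ perturbative coefficients.

The scheme rests on an inequality between the map for $F$ and the map for
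$H_j$. With $\kappa_j=\sqrt{R_j/R}$,
\begin{equation}
|w_{R_j}(u-u_j)|^{\kappa_j}<|w_R(u)|
\qquad\mbox{for real $u$ with}\quad u/u_j\ge1,\quad |u|<R .
\label{key}
\end{equation}
At $u=u_j$ the left side vanishes. Otherwise let $d=R-|u|=R_j-|u-u_j|$.
Integrating the logarithmic derivative of (\ref{map}) gives
\begin{equation}
-\sqrt R\,\ln w_R(R-d)=\sqrt d\int_0^1
\frac{dt}{(1-td/R)\sqrt{t\,(2-td/R)}} .
\end{equation}
At fixed $d$ the right side increases strictly when $R$ is lowered to $R_j$,
which is (\ref{key}). As we shall see, (\ref{key}) means that along the whole
cut the error in $H_j$ is harmless once it is weighted by $w_R^{-N}$.

We next write a dispersion relation for $F$. Since $H_j$ is singular on the
real axis, the cuts will be tilted slightly. Fix $\rho<1$ larger than every
$|z_j|$ occurring in the tree, and let $D=\{u:|w_R(u)|<\rho\}$. Draw from
$u_j$ a ray into the upper half-plane at an angle $\theta$ to the cut of
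$e_j$. Let $W_j$ be the wedge between the ray and the cut, and $\lambda_j$
the part of the ray in $\overline D$. The function $e_j^*$, equal to
$e_j-\Delta e_j$ in $W_j$ and to $e_j$ elsewhere, is $e_j$ with its cut
rotated onto the ray. Let $\gamma_j$ be the loop that comes in along one edge
of $\lambda_j$, goes clockwise round a circle of radius $\eta$ about $u_j$,
and goes out along the other edge. Finally let $U$ be $D$ with all the closed
wedges and closed disks $|u-u_j|\le\eta$ removed.

We make the same construction, with the same $\rho,\theta,\eta$, for every
function in the tree, and denote by $U_j$ the set $U$ belonging to $H_j$. For
sufficiently small $\theta$, and then sufficiently small $\eta$, the following
hold:
\begin{itemize}
\item[(a)] $\lambda_j$ is a single segment, along which $|w_R|$ increases;
\item[(b)] the disk $|u-u_j|\le\eta$ lies in $D$, $p_j(u)$ and $H_j(u-u_j)$
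are analytic on it, and the inequality (\ref{key}) holds on $\gamma_j$;
\item[(c)] the translated loop $\gamma_j-u_j$ is a compact subset of $U_j$.
\end{itemize}
Indeed, $D$ is bounded and its boundary crosses the real axis at right angles
at two points. As $\theta\to0$, $\lambda_j$ therefore tends to a compact real
segment, on which $|w_R|$ has positive outward derivative and (\ref{key}) is
strict. This gives (a) and (b). By (b), $|w_{R_j}|<\rho$ on $\gamma_j-u_j$.
That loop consists of a small circle about the origin and part of a ray from
the origin at angle $\theta$ to the real axis. The wedges of $H_j$ have the
same angle but start farther out, so the loop misses them, and for small
$\eta$ it misses the disks too. This gives (c).

Define
\begin{equation}
L_j[\phi]=\frac1{2\pi i}\int_{\gamma_j}e_j^*(y)\,\phi(y)\,dw_R(y),
\qquad
G_j(u)=L_j\!\left[\frac{H_j(y-u_j)}{w_R(y)-w_R(u)}\right].
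\end{equation}
By shrinking the circle we continue $G_j$ to $D\setminus\lambda_j$. Cauchy's
formula in a thin neighborhood of $\lambda_j$ shows that
$G_j(u)-e_j^*(u)H_j(u-u_j)$ is analytic across $\lambda_j\cap D$, including
at $u_j$. Let $g_j$ equal $G_j+\Delta e_jH_j$ in $W_j$ and $G_j$ elsewhere.
Then $g_j$ has no jump on $\lambda_j$, and it satisfies (ii) within $D$ with
the single term $j$ and unit normalization. Hence
\begin{equation}
E=F-\sum_jK_jg_j=\sum_{n=0}^\infty E_nw^n
\qquad\mbox{is analytic for }|w|<\rho .
\label{E}
\end{equation}
Expanding at the origin we get
\begin{equation}
f_n=\sum_jK_jg_{jn}+E_n,\qquad
g_{jn}=L_j\!\left[H_j(y-u_j)\,w_R(y)^{-n-1}\right],
\label{fn}
\end{equation}
and for $u\in U$ we get the dispersion relation with $N$ subtractions,
\begin{equation}
F(u)=\sum_{n<N}f_nw^n
+w^N\sum_jK_jL_j\!\left[\frac{H_j(y-u_j)}{w_R(y)^N\,(w_R(y)-w)}\right]
+\sum_{n\ge N}E_nw^n .
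\label{disp}
\end{equation}

The scheme can now be stated. At order $N$ it produces numbers $K_j^{(N)}$
and a function $F^{(N)}$ on $U$ in three steps.
\begin{enumerate}
\item Apply the scheme to each $H_j$ at order $N_j=\lceil\kappa_jN\rceil\le N$,
and call the resulting function $\hat H_j$.
\item Compute $\hat g_{jn}$ from (\ref{fn}) with $\hat H_j$ in place of $H_j$,
which is possible by (c). Take for $K_j^{(N)}$ the values of $X_j$ that
minimize
\begin{equation}
\sum_{n<N}\Big|f_n-\sum_jX_j\,\hat g_{jn}\Big|^2 .
\label{ls}
\end{equation}
If there are several minimizers, take the one of least norm.
\item Define $F^{(N)}$ by (\ref{disp}) with $K_j\to K_j^{(N)}$ and
$H_j\to\hat H_j$, dropping the last sum.
\end{enumerate}
The recursion stops at the functions with an empty list, for which only the
partial sum in $w$ remains. Thus everything is obtained from the input by
quadratures and linear algebra.

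To estimate the error, write $X_N\lesssim Y_N$ if for every $\epsilon>0$ one
has $X_N\le C_\epsilon e^{\epsilon N}Y_N$ for all large $N$. We must first
show that the fit (\ref{ls}) can separate the singular terms, although they
may share a position or differ exponentially in size. The required statement
is that, uniformly in the complex numbers $v_j$,
\begin{equation}
\max_j|v_j|\,|z_j|^{-N}\ \lesssim\ \max_{n<N}\Big|\sum_jv_jg_{jn}\Big| .
\label{sep}
\end{equation}

For the proof we need the large $n$ behavior of $g_{jn}$. With
$w_R(y)=z_je^t$,
\begin{equation}
z_j^{\,n}g_{jn}=\frac1{2\pi i}\int e_j^*H_j\,e^{-nt}\,dt .
\end{equation}
By (a), ${\rm Re}\,t$ increases from zero along $\lambda_j$. Near $t=0$ the
function $e_j^*H_j$ is a convergent sum of terms $(-t)^{-s}P(\ln(-t))$, with
$s=\nu_j,\nu_j-1,\dots$ and $P$ a polynomial of degree at most $k_j$. A
remainder $O(|t|^m)$, $m>0$, contributes $O(n^{-m-1})$. So, as in Watson's
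lemma for loop integrals \cite{olver}, the asymptotic expansion of
$z_j^{\,n}g_{jn}$ follows from Hankel's formula by the termwise replacement
\begin{equation}
(-t)^{-s}P(\ln(-t))\ \longrightarrow\
P(-\partial_s)\,\frac{n^{s-1}}{\Gamma(s)} .
\end{equation}
The zeros of $1/\Gamma$ are simple. A nonzero term is therefore sent to zero
only if $P$ is constant and $s=0,-1,\dots$, that is, only if the term is
analytic. By (iii), the expansions belonging to one position are linearly
independent.

Consider first the terms with a given modulus $|z_j|=r$. Perform Gaussian
elimination on the expansions of those terms which have the same position and
the same $\nu_j$ modulo integers. This constant invertible transformation
replaces the sequences $r^ng_{jn}$ by
\begin{equation}
\sigma_a^{\,n}\,n^{s_a}\left[P_a(\ln n)+O(n^{-1/2})\right],
\qquad\sigma_a=\pm1,
\label{basis}
\end{equation}
where the polynomials $P_a$ with equal $(\sigma_a,s_a)$ are linearly
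independent. Let $v_a'$ be the correspondingly transformed $v_j$. Take
$n=N\tau$ with $\tau$ in a fixed closed interval $T\subset(0,1)$ of positive
length. The leading parts of (\ref{basis}), summed with weights $v'_a$, form
a combination of finitely many distinct sequences $\sigma^n\tau^s\ln^k\tau$.
Let $Y$ be its vector of coefficients. Undoing the shift
$\ln\tau\to\ln\tau+\ln N$ costs at most a power of $\ln N$, so
\begin{equation}
|v_a'N^{s_a}|\le C(\ln N)^C\,|Y| .
\end{equation}
The remainders in (\ref{basis}) thus contribute $o(|Y|)$. The Gram matrix of
the sequences $\sigma^n\tau^s\ln^k\tau$, averaged over $n\in NT$, has a
positive definite limit. This is because the entries with opposite $\sigma$
tend to zero, and the functions $\tau^s\ln^k\tau$ are linearly independent on
$T$. The maximum modulus of the combination over $n\in NT$ is therefore
comparable to $|Y|$. With $\mu_r=\max_{|z_j|=r}|v_j|$, it follows that for
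some $C$ and all large $N$,
\begin{equation}
N^{-C}\mu_r\le\max_{n\in NT}\Big|\,r^n\sum_{|z_j|=r}v_jg_{jn}\Big|
\le N^{C}\mu_r .
\label{onecircle}
\end{equation}

It remains to exclude cancellations between different moduli. For
$\mu_r\ne0$, the functions $\ln(\mu_rr^{-n})$ are linear in $n$ with distinct
slopes. They cross at no more than $Q$ points, where $Q$ is the number of
pairs of moduli. Fix $0<\delta<1$ and divide $[1-\delta,1]$ into $Q+1$ equal
intervals. One of them has no crossing point $n/N$ in its interior; let $T$ be
its middle third. Throughout $NT$ one of the numbers $\mu_rr^{-n}$ exceeds all
the others by a factor $e^{cN}$, with $c>0$ independent of $v$. There are only
finitely many possible $T$, so (\ref{onecircle}) holds uniformly. At the $n$
that realizes the maximum in (\ref{onecircle}) for the dominant $r$, and for
large $N$,
\begin{equation}
\Big|\sum_jv_jg_{jn}\Big|\ \ge\ \tfrac12N^{-C}\max_r\mu_rr^{-n}
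\ \ge\ \tfrac12N^{-C}\,r_{\min}^{\,\delta N}\max_r\mu_rr^{-N}.
\end{equation}
Since $\delta$ is arbitrary, (\ref{sep}) is proved.

We now show by induction on the height of the tree that
\begin{equation}
|K_j^{(N)}-K_j|\lesssim\left(\frac{|z_j|}{\rho}\right)^{N},\qquad
|F^{(N)}(u)-F(u)|\lesssim\left(\frac{|w_R(u)|}{\rho}\right)^{N},
\label{ind}
\end{equation}
the second estimate being uniform on compact subsets of $U$. By (\ref{E}),
$|E_n|\lesssim\rho^{-n}$, so the last sum in (\ref{disp}) is
$\lesssim(|w|/\rho)^N$ on such subsets. This settles the case of an empty
list.

Suppose then that (\ref{ind}) holds for all the $H_j$. By (c) it can be used
on $\gamma_j$, and (b) with $\kappa_jN\le N_j\le N$ gives
\begin{equation}
|(\hat H_j-H_j)(y-u_j)|
\lesssim\left(\frac{|w_{R_j}(y-u_j)|}{\rho}\right)^{N_j}
\le\left(\frac{|w_R(y)|}{\rho}\right)^{N},\qquad y\in\gamma_j .
\label{Herr}
\end{equation}
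Consequently $|\hat g_{jn}-g_{jn}|\lesssim\rho^{-N}$ uniformly for $n<N$. By
(\ref{fn}), the residuals in (\ref{ls}) are $\lesssim\rho^{-N}$ at $X_j=K_j$,
and hence also at the minimum. Subtracting the two sets of residuals, we find
for $v_j=K_j^{(N)}-K_j$
\begin{equation}
\max_{n<N}\Big|\sum_jv_jg_{jn}\Big|
\lesssim\rho^{-N}\Big(1+\max_j|v_j|\Big).
\end{equation}
Let $V=\max_j|v_j||z_j|^{-N}$ and $r_{\max}=\max_j|z_j|$. Then (\ref{sep})
gives $V\lesssim\rho^{-N}+(r_{\max}/\rho)^NV$. As $r_{\max}<\rho$, the last
term can be absorbed on the left. So $V\lesssim\rho^{-N}$, which is the first
estimate in (\ref{ind}).

For the second we compare $F^{(N)}$ with (\ref{disp}), writing
\begin{equation}
K_j^{(N)}\hat H_j-K_jH_j=K_j^{(N)}(\hat H_j-H_j)+v_jH_j .
\end{equation}
The denominator $w_R(y)-w$ is bounded away from zero, and $K_j^{(N)}$ is
bounded. By (\ref{Herr}) the first term contributes $\lesssim(|w|/\rho)^N$.
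In the second term the circle of $\gamma_j$ can be made as small as we please,
and $|w_R|\ge|z_j|$ on $\lambda_j$ by (a). It therefore contributes
$\lesssim|v_j|\,|w/z_j|^N\lesssim(|w|/\rho)^N$. This completes the induction.

The parameter $\rho$ can be removed, and $R$ can be sent to infinity when the
input permits. We say that $F$ has {\it unlimited range} if (i)--(iii) hold
with $R=\infty$, except that the lists and the tree may be infinite. We
require instead that each list have finitely many entries in any bounded
interval, and that the $|u_j|$ in the whole tree be bounded away from zero.
This is the pattern expected of renormalons. Discarding the chains of total
length at least $R$, we see that such an $F$ has range $R$ for every $R$.

The constants implicit in (\ref{ind}) are unknown, so we let the data choose
the parameters, by a rule borrowed from Lepskii's method in statistics
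\cite{lepskii}. Fix $j$. Take a sequence of admissible parameter choices,
labeled by $m=1,2,\dots$, and decreasing numbers $q_m$ that exceed the
corresponding $|z_j|/\rho$. For a finite range we take $\rho_m\uparrow1$ and
$q_m=|z_j|/\rho_m^2$. For unlimited range we take $R=(m+1)|u_j|$, $\rho>1/2$
and $q_m=2/(m+1)$. Denote the results of (\ref{ls}) by $K_j^{(N,m)}$, and let
$\bar K_j^{(N)}$ be the one with the largest $m\le N$ such that
\begin{equation}
|K_j^{(N,m)}-K_j^{(N,l)}|\le2q_l^{\,N}\qquad\mbox{for all }l\le m .
\label{select}
\end{equation}
The value $m=1$ always qualifies. Now fix $m$. For large $N$, (\ref{ind})
gives $|K_j^{(N,l)}-K_j|\le q_l^N$ for all $l\le m$, so $m$ qualifies. The
selected index is then at least $m$, and (\ref{select}) for that index gives
$|\bar K_j^{(N)}-K_j|\le3q_m^N$. Letting $m\to\infty$ we arrive at
\begin{equation}
\limsup_{N\to\infty}|\bar K_j^{(N)}-K_j|^{1/N}
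\le\frac{|u_j|}{R+\sqrt{R^2-u_j^2}}
\qquad\mbox{for range }R,
\label{main1}
\end{equation}
and
\begin{equation}
\lim_{N\to\infty}|\bar K_j^{(N)}-K_j|^{1/N}=0
\qquad\mbox{for unlimited range}.
\label{main2}
\end{equation}
Equations (\ref{main1}) and (\ref{main2}) are the central result of this
letter. In the second case
$K_j=\bar K_j^{(1)}+\sum_{N\ge2}(\bar K_j^{(N)}-\bar K_j^{(N-1)})$ converges
faster than any geometric series, and its $N$-th term involves at most $N$
orders of finitely many weak coupling expansions.

Neither statement can be improved. We show this by adding to $F$ functions
that vanish to high order at the origin, as in the optimality proof of
\cite{cd}, but now keeping all the $H$'s fixed. Consider any scheme that
assigns a number $S_N$ to the first $N$ coefficients of $F$. It may use
complete knowledge of all the other functions in the tree.

Let $F$ have range $R$, and say $u_j>0$. Cover $\Omega_R$ by the set
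$\Omega_R\setminus[u_j,R)$, a small disk about $u_j$, and the strip
$u_j<{\rm Re}\,u<R$. On these sets take the functions $0$, $e_jH_j$ and
$\chi\,\Delta e_jH_j$, respectively. Their differences are analytic on the
overlaps. The additive Cousin problem is solvable on every plane domain
\cite{hormander}, so analytic functions can be added to the three to make them
agree. This gives a function $g=\sum_ng_nw^n$ of range $R$ with the single
term $j$ and unit normalization. Put $n_m=m^2$ and, for any $\epsilon>0$,
\begin{equation}
\xi_m=\frac{\epsilon\,3^{-m}}{|z_j|^{-n_m}+\sum_{n<n_m}|g_n|},\qquad
\tilde F=F+\sum_{m\ge1}\sigma_m\xi_m\Big(g-\sum_{n<n_m}g_nw^n\Big),
\label{pert}
\end{equation}
with signs $\sigma_m=\pm1$. Since $g$ is analytic for $|w|<|z_j|$, we have
$\xi_m^{1/n_m}\to|z_j|$. Also $\sum_{l>m}\xi_l\le\xi_m/2$. The function
$\tilde F$ differs from $F$ by a multiple of $g$, with coefficient less than
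$\epsilon$ in modulus, and by a function analytic and bounded by $\epsilon$ on
all of $\Omega_R$. It has range $R$ and the same list as $F$, except that
$K_j$ becomes $\tilde K_j=K_j+\sum_m\sigma_m\xi_m$.

The first $n_m$ coefficients of $\tilde F$, and hence $S_{n_m}$, depend only
on $\sigma_1,\dots,\sigma_{m-1}$. We can therefore choose the signs one after
another so that $|S_{n_m}-K_j-\sum_{l\le m}\sigma_l\xi_l|\ge\xi_m$. Then
$|S_{n_m}-\tilde K_j|\ge\xi_m/2$, and on this single function
\begin{equation}
\limsup_{N\to\infty}|S_N-\tilde K_j|^{1/N}
\ge\frac{|u_j|}{R+\sqrt{R^2-u_j^2}} .
\label{lower}
\end{equation}

For unlimited range, let $\epsilon_N>0$ be any sequence with
$\epsilon_N^{1/N}\to0$. Construct $g$ on the whole plane and use in
(\ref{pert}) its Taylor polynomials in $u$. Take $\xi_m=2\epsilon_{n_m}$, with
$n_m$ growing so fast that $\xi_{m+1}\le\xi_m/3$. On any fixed disk the
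polynomials grow at most geometrically with $n_m$, so their weighted sum is
entire. The same choice of signs gives $|S_N-\tilde K_j|\ge\epsilon_N$ for
infinitely many $N$. Thus (\ref{main2}) cannot be replaced by any definite
rate without further assumptions.

As an example we return to the problem of \cite{lee99}, the first UV
renormalon (\ref{local}) with distinct $\nu_i>0$. Assume that $F$ is analytic
off the cuts $u\ge1$ and $u\le-2$ and can be continued to the interval
$1<u<2$ from either side. Assume also that each $H_i(x)$ is analytic off the
real rays $|x|\ge1$. The discontinuity of $F$ then equals that of the singular
terms in (\ref{local}) on all of $1<u<2$, since both are analytic there and
they agree near $u=1$. Property (iii) holds because the $\nu_i$ are distinct
and positive. Hence $F$ has range $2$, and the $H_i$ have range $1$ and empty
lists. Write
\begin{equation}
F\Big(\frac{4w}{1+w^2}\Big)=\sum_nf_nw^n,\qquad
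H_i\Big(\frac{2w}{1+w^2}\Big)=\sum_lh_{il}w^l,
\end{equation}
so that $h_{il}$ is fixed by $C_{i1},\dots,C_{il}$. The scheme reduces to one
fit (\ref{ls}) in $M$ unknowns, with
\begin{equation}
\hat g_{in}=\sum_{l<N/\sqrt2}\frac{h_{il}}{2\pi i}\int_{\gamma_i}
(1-y)^{-\nu_i}\,\frac{w_1(y-1)^l}{w_2(y)^{n+1}}\,dw_2(y),
\end{equation}
the cut of the power being taken along $\lambda_i$. Equation (\ref{main1})
becomes
\begin{equation}
|\bar K_i^{(N)}-K_i|\lesssim(2-\sqrt3)^N,\qquad i=1,\dots,M .
\label{uv}
\end{equation}
The input is of the same kind as in \cite{lee99}, though we use about
$N/\sqrt2$ of the $C_{il}$ for each $i$ rather than a fixed number. In return
the power law becomes geometric convergence with ratio
$2-\sqrt3\approx0.268$, for the subleading constants as well as the leading
one. The hyperasymptotic ratio at this stage is $1/2$. At range $3$ our ratio
drops to $3-\sqrt8\approx0.172$, against $1/3$. The same fit then also yields
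the second UV and the first IR renormalon, with ratio
$(3-\sqrt5)/2\approx0.382$, against $2/3$.

Two comments should be added. First, the RG input is essential for
(\ref{uv}), even in the case $M=1$, $\nu_1=1/2$, which is covered by
\cite{cd}. Let $z=2-\sqrt3$, $w=w_2(u)$ and $t=\sqrt{(z-w)/(1-zw)}$, and
consider
\begin{equation}
\frac{\epsilon}{t}\left(\frac{\sqrt z-t}{1-\sqrt z\,t}\right)^{N}.
\end{equation}
This function is bounded by $\epsilon/|t|$ and is $O(u^N)$ at the origin.
Separating its odd and even parts in $t$ shows that adding it to $F$, or
subtracting it, preserves the assumptions of the example when $K_1\neq0$ and
$\epsilon$ is small. But it alters $H_1$, and it shifts $K_1$ by a constant
times $\epsilon z^{N/2}$. No method that ignores the $C_{1l}$ can therefore
guarantee a ratio below $\sqrt z\approx0.518$, which means half as many
correct digits as (\ref{uv}).

Second, the analytic structure (i)--(iii) is an assumption. Like the form
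(\ref{local}) used in \cite{lee99}, it is suggested by RG arguments and has
not been proved in QCD. It is also stronger than (\ref{local}), since it
constrains the $H$'s away from the origin. Our estimates are asymptotic and
refer to exact coefficients, so they do not assign an error to the few orders
of the Adler function known at present.

To summarize, under these assumptions the weak coupling expansions of an
amplitude and of its operator insertions determine the normalization constants
of all its renormalons. When the singularities are followed to a distance $R$,
the best possible convergence is (\ref{rate}), and a recursive linear fit
attains it. When they are followed indefinitely, the convergence is faster
than geometric.

\end{document}
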